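\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bs}{{\bf S}}
\newcommand{\bp}{{\bf P}}

\begin{document}

\centerline{\Large\bf A SHORT PROOF OF A LIMIT THEOREM FOR HEIGHTS}
\smallskip
\centerline{\Large\bf OF A RANDOM WALK ON A SPIDER}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\newline
A spider consists of $N$ half lines, its legs, with a common end point.
Cs\'aki, Cs\"org\H{o}, F\"oldes and R\'ev\'esz found the limit, as
$N\to\infty$, of the probability that a simple random walk on it gets to
height $L$ on all legs within $(cLN\log N)^2$ steps, provided that
$L\leq N/\log N$. We derive their theorem from Chebyshev's inequality and
three textbook facts on coin tossing. The proof needs no condition on $L$,
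and so it also answers two questions of these authors.

\section{Introduction}

The diffusion of Walsh \cite{WAL}, whose excursions leave the origin in
independently chosen directions, is known as the Brownian spider when there
are finitely many directions (cf.\ Barlow, Pitman and Yor \cite{BPY}).
R\'ev\'esz \cite{R13} studied its discrete version with a growing number $N$
of legs, and showed that it takes of the order of $(N\log N)^2$ steps to enter
all of them. F\"oldes and R\'ev\'esz \cite{FR} extended this to the time needed
to get to height $L$ on all legs, for $L\leq N/\log N$. Their theorem reappears
in Cs\'aki, Cs\"org\H{o}, F\"oldes and R\'ev\'esz \cite{CCFR} as Theorem 5.2,
announced there as the main result, and it is the subject of this note. The
results of \cite{CCFR} for a fixed number of legs are not needed here.

The proof in \cite{FR} and \cite{CCFR} counts the excursions of height at
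least $L$ that occur up to a given time. This count is compared with the local
time at zero by means of Hoeffding's inequality and a tail estimate for the
local time, and the error of this comparison is the source of the condition on
$L$. The urn theorem of Erd\H{o}s and R\'enyi \cite{ER} and the limit law of
the local time then finish the argument. More recently, Paul and Molchanov
\cite{PM}, Section 2, stated the analogous limit law for the Brownian spider.
They write the covering time as a sum of independent cycle lengths with known
Laplace transform, the number of terms being governed by the
Erd\H{o}s--R\'enyi theorem, and omit the remaining details as standard.

From these works we take the view of excursions as balls and of legs as urns.
We stop the walk, however, after a {\it nonrandom number of excursions}, high
or low. Then the number of excursions reaching a given vertex is exactly
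binomial, and the event in question differs little from the event that a
certain return to the origin occurs in time. No concentration estimate for the
high excursions, urn limit theorem or transform is required. The two devices
that remain are classical: the second moment bound for the number of empty
urns, and the relation between return times and first passage times in Feller
\cite{F}, Section III.7. Both are proved below.

We use the notation of \cite{CCFR}. For $N\geq 2$, the spider ${\bf SP}(N)$
has a body ${\bf 0}$ and further vertices $v(r,j)$, $r=1,2,\ldots$,
$j=1,\ldots,N$, where $r$ is the height and $j$ is the leg. Put
$v(0,j)={\bf 0}$. The spider walk is the Markov chain with $\bs_0={\bf 0}$ and
$$
\bp(\bs_{n+1}=v(1,j)\mid\bs_n={\bf 0})=\frac1N,\qquad
\bp(\bs_{n+1}=v(r\pm1,j)\mid\bs_n=v(r,j))=\frac12,\quad r\geq1.
$$
We write $S(n)$ for a simple symmetric random walk on the line with $S(0)=0$,
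$Z$ for a standard normal random variable, $P$ for their probabilities, and
$[\cdot]$ for the integer part.

Section 2 deals with the returns of the walk to the body. In Section 3 we
state and prove the limit theorem and its companions.

\section{Returns to the body}

Apart from the recurrence of $S(\cdot)$, we need the following three facts
about it (cf.\ Feller \cite{F}, Chapters XIV, III and VII, respectively).
\begin{itemize}
\item[(i)] {\it Gambler's ruin.} Started from $1$, the walk visits $L\geq1$
before $0$ with probability $1/L$.
\item[(ii)] {\it Reflection principle.} For integers $m\geq1$ and $t\geq0$,
$$P\Big(\max_{0\leq i\leq t}S(i)\geq m\Big)=P(S(t)\geq m)+P(S(t)>m).$$
\item[(iii)] {\it Central limit theorem.} $S(t)/\sqrt t$ converges to $Z$ in
distribution as $t\to\infty$.
\end{itemize}

Let $\rho(0)=0$, and let $\rho(m)$ be the time of the $m$-th return of
$\bs_\cdot$ to ${\bf 0}$. The pieces of the path between consecutive returns
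are its excursions. By the strong Markov property they are independent and
identically distributed. The law of $\rho(m)$ does not depend on $N$, and its
well-known limit is as follows.

\begin{lemma}\label{ret}
If $n\to\infty$ and $m/\sqrt n\to x\in(0,\infty)$, then
$\bp(\rho(m)\leq n)\to P(|Z|>x)$.
\end{lemma}

\noindent{\bf Proof.} After its first step, the height of an excursion is a
simple symmetric walk run from $1$ until it hits $0$. Hence $\rho(m)-m$ is a
sum of $m$ independent copies of the time $S(\cdot)$ needs to descend one
unit. By symmetry it has the law of the first passage time of $S(\cdot)$
to $m$. Thus, by (ii), for $n\geq m$,
$$
\bp(\rho(m)\leq n)=P(S(n-m)\geq m)+P(S(n-m)>m).
$$
Since $m/\sqrt{n-m}\to x$, both terms tend to $P(Z>x)$ by (iii). $\Box$

\section{Heights on a growing number of legs}

For positive integers $L$ and $k$, consider the events
\begin{align*}
M(n,L)&:=\{\text{each of }v(L,1),\ldots,v(L,N)\text{ is visited by time }n\},\\
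A(n,L,k)&:=\{\text{each of }v(L,1),\ldots,v(L,N)
\text{ is visited at least $k$ times by time }n\}.
\end{align*}
The case $L=c=1$ of the next theorem is due to R\'ev\'esz \cite{R13}, p.~374,
and the case $L\leq N/\log N$ is Theorem 5.2 of \cite{CCFR}.

\begin{thm}\label{main}
Let $c>0$, and let $L=L(N)$ be any sequence of positive integers. Then
\begin{equation}
\lim_{N\to\infty}\bp\big(M([(cLN\log N)^2],L)\big)=P\Big(|Z|>\frac1c\Big).
\end{equation}
\end{thm}

In other words, the time needed to get to height $L$ on all legs, divided by
$(LN\log N)^2$, converges in distribution to $1/Z^2$, however fast $L$ grows.
The following two statements contain Theorems 5.3--5.6 of \cite{CCFR}, again
with no condition on $L$.

\begin{thm}\label{kvis}
Let $c$ and $L$ be as in Theorem \ref{main}. For each fixed $k\geq1$,
\begin{equation}
\lim_{N\to\infty}\bp\big(A([(cLN\log N)^2],L,k)\big)=P\Big(|Z|>\frac1c\Big).
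\end{equation}
\end{thm}

\begin{corollary}\label{cor}
Let $L=L(N)$ be arbitrary, $k\geq1$ fixed, and $n=[(f(N)LN\log N)^2]$ with
$f(N)>0$. Then $\bp(M(n,L))$ and $\bp(A(n,L,k))$ both tend to $1$ if
$f(N)\to\infty$, and both tend to $0$ if $f(N)\to0$.
\end{corollary}

\noindent{\bf Remark.} Questions 1 and 2 of \cite{FR} and \cite{CCFR} ask, for
unrestricted $L$, how many steps make the probabilities of $M$ and $A$ tend to
a prescribed $q\in[0,1]$. For $0<q<1$ the answer to both is
$[(LN\log N/z_q)^2]$, where $P(|Z|>z_q)=q$. Corollary \ref{cor} settles $q=0$
and $q=1$.

\bigskip
For the proofs, put
$$
p:=\frac1{LN},\qquad \mu(m):=N(1-p)^m.
$$
An excursion picks leg $j$ with probability $1/N$, so by (i) it visits
$v(L,j)$ with probability $p$. Therefore the number $X_j$ of those among the
first $m$ excursions that visit $v(L,j)$ is binomial with parameters $m$
and $p$. The whole argument rests on the following inequality.

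\begin{lemma}\label{comp}
For all integers $N\geq2$ and $L,m,n\geq1$,
\begin{equation}\label{key}
\bp(\rho(m)\leq n)-\mu(m)\ \leq\ \bp(M(n,L))\ \leq\
\bp(\rho(m)\leq n)+\frac1{\mu(m)}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $U$ be the number of legs $j$ with $X_j=0$. Then
${\bf E}U=\mu(m)$ and $\{U=0\}=M(\rho(m),L)$. Since $M(n,L)$ increases
with $n$,
$$
\{\rho(m)\leq n\}\cap\{U=0\}\ \subset\ M(n,L)\ \subset\
\{\rho(m)\leq n\}\cup\{U=0\}.
$$
The lower bound follows from $\bp(U\geq1)\leq{\bf E}U$. As to the upper bound,
an excursion stays on one leg, so for $i\neq j$
$$
\bp(X_i=X_j=0)=(1-2p)^m\leq(1-p)^{2m}=\bp(X_i=0)\,\bp(X_j=0).
$$
Thus $U$ is a sum of indicators with nonpositive covariances, and
${\rm Var}\,U\leq{\bf E}U$. Chebyshev's inequality gives
$\bp(U=0)\leq{\rm Var}\,U/({\bf E}U)^2\leq1/\mu(m)$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $n=[(cLN\log N)^2]$ and
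$$
m_\pm:=\big[LN\big(\log N\pm\sqrt{\log N}\,\big)\big].
$$
Then $m_\pm/\sqrt n\to1/c$, so by Lemma \ref{ret}
\begin{equation}\label{both}
\bp(\rho(m_\pm)\leq n)\to P(|Z|>1/c).
\end{equation}
Since $p\leq1/N$ whatever $L$ is, we have
$m_\pm p=\log N\pm\sqrt{\log N}+o(1)$ and $m_\pm p^2\to0$. Hence
\begin{equation}\label{mu}
\log\mu(m_\pm)=\log N-m_\pm p+O(m_\pm p^2)=\mp\sqrt{\log N}+o(1),
\end{equation}
so that $\mu(m_+)\to0$ and $1/\mu(m_-)\to0$. Now use the lower bound of
(\ref{key}) with $m=m_+$ and the upper bound with $m=m_-$. By (\ref{both}),
both bounds tend to $P(|Z|>1/c)$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{kvis}.} Keep $n$ as above. As
$A(n,L,k)\subset M(n,L)$, only a lower bound is needed. Take $m=m_+$. If
$\rho(m)\leq n$ and $X_j\geq k$ for all $j$, then $A(n,L,k)$ occurs, so
$$
\bp(A(n,L,k))\geq\bp(\rho(m)\leq n)-N\,\bp(X_1<k).
$$
Using $1-p\geq1/2$ and (\ref{mu}), we get
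\begin{align*}
N\,\bp(X_1<k)&=N\sum_{i=0}^{k-1}\binom mi p^i(1-p)^{m-i}
\leq\mu(m)\sum_{i=0}^{k-1}(2mp)^i\\
&=O\Big(e^{-\sqrt{\log N}}(\log N)^{k-1}\Big)\to0,
\end{align*}
and (\ref{both}) completes the proof. $\Box$

\bigskip
\noindent{\bf Proof of Corollary \ref{cor}.} Both events increase with $n$. If
$f(N)\to\infty$, then by Theorems \ref{main} and \ref{kvis} the lower limit of
either probability is at least $P(|Z|>1/c)$ for every $c>0$, and we let
$c\to\infty$. If $f(N)\to0$, the upper limit is at most $P(|Z|>1/c)$ for every
$c>0$, and we let $c\to0$. $\Box$

\end{document}
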